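\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ra}{\mathfrak{R}}
\newcommand{\fp}{\operatorname{f.p.}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title[Lambert series with arbitrary powers or polynomial exponents]{Generalized Lambert series with arbitrary powers or polynomial exponents, and the Hurwitz zeta function at rational arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixit, Gupta, Kumar and Maji transformed the series $\sum n^{N-2h}e^{-an^Nx}/(1-e^{-n^Nx})$, $0<a\le1$, for integers $N\ge 1$ and $h$, with $h\geq0$ when $N$ is odd. We transform it for every real $N>0$ and every complex $h$, with an additional shift and twist. Under Lindel\"of summation the identity extends to the strip $0<\Re a<1$, and to no wider strip. A second transformation, in terms of the digamma function, allows a polynomial $P(n)$ in place of $n^N$ and a rational function $Q(n)$ as weight. It settles the open case $N$ odd, $h<0$. We determine all $(P,Q,a)$ for which the digamma terms can be dispensed with. Finally, we express $\zeta(s,a)$ by rapidly convergent Lambert series at every non-integral rational $s$ with odd denominator.
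\end{abstract}
\maketitle

\section{Introduction}

In 1925 Wigert \cite{wig} studied the series $\sum 1/(e^{n^Nx}-1)$. For even $N$ he found an exact transformation into Lambert series in the variable $x^{-1/N}$, while for odd $N$ he obtained only an asymptotic formula. Conditions of parity and integrality have accompanied the subject ever since. The purpose of this paper is to remove them, and to find out what they are responsible for.

The model for such transformations is Ramanujan's formula \cite[pp.~275--276]{bII}. Put $G_m(\alpha)=\frac12\zeta(2m+1)+\sum_{n\ge1}n^{-2m-1}/(e^{2\alpha n}-1)$. If $\alpha,\beta>0$, $\alpha\beta=\pi^2$ and $m$ is a non-zero integer, then
\begin{equation}\label{ram}
\alpha^{-m}G_m(\alpha)=(-\beta)^{-m}G_m(\beta)-2^{2m}\sum_{j=0}^{m+1}\frac{(-1)^jB_{2j}B_{2m+2-2j}}{(2j)!\,(2m+2-2j)!}\alpha^{m+1-j}\beta^j .
\end{equation}
The series of Wigert and of Ramanujan have the common generalization
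\begin{equation}\label{gls}
\sum_{n=1}^{\infty}n^{N-2h}\frac{e^{-an^Nx}}{1-e^{-n^Nx}},\qquad 0<a\le 1 .
\end{equation}
For integers $N$ and $h$, Kanemitsu, Tanigawa and Yoshimoto treated the case $a=1$, $0<h\le N/2$ in \cite{ktyhr}, and the case $N$ even, $h\ge N/2$ in \cite{ktyacta}. Dixit and Maji \cite{dm} treated $a=1$ for all $h$.

The closest work to ours is that of Dixit, Gupta, Kumar and Maji \cite{dgkm}, whose numbering we take from the arXiv version of January 2018. For $h\ge N/2$, apart from some degenerate cases which they treat separately, their Theorem 1.1 writes \eqref{gls} as the sum of a multiple of $\zeta(\frac{N-2h+1}{N},a)$, a Laurent polynomial in $x$, and Lambert series in $x^{-1/N}$. For odd $N$ there is also a series of digamma functions, which comes from summing Raabe's integral $\int_0^\infty t\cos t\,dt/(t^2+u^2)$. Their further theorems reach all $h$ for even $N$, and $h\geq 0$ for odd $N$. In \cite[Section 9]{dgkm} they ask for a transformation when $N$ is odd and $h<0$, and for a formula for $\zeta(p/N,a)$ when $p$ and $N$ are both odd.

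Later work has gone in several directions. For $a=1$, complex weights were treated by Dixit, Kesarwani and Kumar \cite{dkk} when $N=1$, and by Banerjee, Dixit and Gupta \cite{bdg} when $N\in\mathbb N$. For $N=1$, Dixit and Kumar \cite{dk} added a twist to a formula of Ramanujan with complex weight \cite[p.~416]{bV}; see also Berndt's generalized Eisenstein series \cite{berndt}. Gupta, Jamal, Karak and Maji \cite{gjkm} transformed averages of \eqref{gls} against a Dirichlet character, which is even when $N$ is odd. These papers do not treat \eqref{gls} itself for general $a$ and $N$.

Throughout, $\ee(u)=e^{2\pi iu}$, powers and logarithms are principal, and $\epsilon_\rho$ is the sign of $\Im\rho$. Let
\[
N>0,\qquad w\in\C,\qquad 0<a\le1,\qquad 0<b\le 1,\qquad \lambda\in\mathbb R,\qquad \Re x>0,
\]
and define
\[
\phi(t):=\frac{e^{-at}}{1-\ee(\lambda)e^{-t}}=\sum_{j\ge-1}\beta_jt^j,\qquad
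L(x)=L(x;a,\lambda,b):=\sum_{n=0}^\infty(n+b)^w\phi\big((n+b)^Nx\big).
\]
The series \eqref{gls} is the case $w=N-2h$, $b=1$, $\lambda=0$, in which $\beta_j=(-1)^{j+1}B_{j+1}(a)/(j+1)!$. Let $\Phi(s)$ be the continuation of $\sum_{m\geq0}\ee(m\lambda)(m+a)^{-s}$, so that $\Phi(s)=\zeta(s,a)$ when $\lambda=0$. For an integer $M\ge1$ with $\Re w+NM>0$, put
\begin{equation}\label{ZM}
Z_M(x):=\frac{\Gamma(s)\Phi(s)}{Nx^{s}}+\sum_{j=-1}^{M-1}\beta_j\,\zeta(-w-Nj,b)\,x^j,\qquad s=\frac{w+1}{N}.
\end{equation}
When $s\in\{1,0,-1,\dots\}$, two of these terms may have poles in $w$. The poles cancel, and $Z_M$ then denotes the limit.

Our first main result has no arithmetic hypothesis.

\begin{theorem}\label{main}
Let $0<\theta<\pi$ satisfy $\arg x\pm N\theta\notin\frac\pi2+\pi\Z$. For non-zero $\kappa\in\Z+\lambda$ put
\begin{align*}
D_\kappa&:=\frac1{N\kappa}\sum_{\substack{x\rho^N=2\pi i\kappa\\ |\arg\rho|<\theta}}\frac{\epsilon_\rho\,\rho^{w+1}}{\ee(\epsilon_\rho(b-\rho))-1},\\
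\Ra_\kappa&:=\Big(\frac{x}{2\pi i\kappa}\Big)^{M}\sum_{\pm}\int_0^{e^{\pm i\theta}\infty}\frac{z^{w+NM}}{xz^N-2\pi i\kappa}\,\frac{dz}{\ee(\pm(b-z))-1}.
\end{align*}
Then $D_\kappa=O(\exp(-\gamma|\kappa|^{1/N}))$ for some $\gamma>0$, $\Ra_\kappa=O(|\kappa|^{-M-1})$, and
\begin{equation}\label{maineq}
L(x)=Z_M(x)+\sum_{\kappa\in\Z+\lambda,\ \kappa\ne0}\ee(-a\kappa)\,(D_\kappa+\Ra_\kappa).
\end{equation}
\end{theorem}

We call $\sum\ee(-a\kappa)D_\kappa$ the dual Lambert series and $\Ra^{(M)}(x):=\sum\ee(-a\kappa)\Ra_\kappa$ the Raabe part. The division between them depends on $\theta$. For $\theta=\pi/2$ it is canonical, because the Raabe part is then the Borel sum of the terms omitted from \eqref{ZM}.

\begin{theorem}\label{borel}
Suppose that $\theta=\pi/2$ is allowed in Theorem \ref{main} at $x=x_0$. For some $\eta>0$, the function $\Ra^{(M)}$ continues holomorphically from $x_0$ to the sector $|\arg(x/x_0)|<N\pi/2+\eta$ on the Riemann surface of the logarithm. It is the only holomorphic function on this sector which satisfies, for some $C$,
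\begin{equation}\label{gevrey}
\Big|\Ra^{(M)}(x)-\sum_{j=M}^{n-1}\beta_j\zeta(-w-Nj,b)x^j\Big|\le C^n\,n!^N|x|^n\qquad(n\geq M).
\end{equation}
\end{theorem}

For $N=1$, the continuation is familiar from the period functions of Bettin and Conrey \cite{bc}, and the Borel interpretation is due to Dorigoni and Kleinschmidt \cite{dor}; see also \cite{bd}. The next theorem determines how far $a$ may be moved.

\begin{theorem}\label{strip}
Identity \eqref{maineq} holds for every complex $a$ with $0<\Re a<1$ and $\Re(ax)>0$, provided that its series is summed by Lindel\"of's method. That is, the term with $\kappa=k+\lambda$ is multiplied by $|k|^{-\eta|k|}$, and $\eta\to0^+$.

If $0<\Re a<1$ and $m$ is a positive integer, then the identity with $a+m$ in place of $a$ is false for some $x>0$.
\end{theorem}

\begin{remark}
For $N\in\mathbb N$, the parameters $b$ and $\lambda$ give the transformation at every root of unity. Indeed, let $\xi=\ee(c/m)$ and $\omega$ be $m$-th roots of unity. Splitting $n$ into classes modulo $m$ gives
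\[
\sum_{n=1}^\infty\frac{n^w(\omega e^{-ax})^{n^N}}{1-(\xi e^{-x})^{n^N}}=m^w\sum_{r=1}^m\omega^{r^N}L\Big(m^Nx;\,a,\frac{cr^N}{m},\frac rm\Big),
\]
and Theorem \ref{main} applies to each summand. For rational $a$, this transforms \eqref{gls} at every point of $2\pi i\mathbb Q$. For the generating function of partitions into $N$-th powers, such formulas are due to Wright \cite{wright} and Zagier \cite{zagier}.
\end{remark}

Our second main result replaces $n^N$ by a polynomial, and its dual side involves only the digamma function $\psi$. For $J\ge1$ and $z\notin[0,\infty)$, let
\[
\Omega_J(z):=\log(-z)-\psi(b-z)-\sum_{j=1}^J\frac{B_j(b)}{jz^j}.
\]
Write $\zeta^*(j,b)=\zeta(j,b)$ for $j\ne1$, and $\zeta^*(1,b)=-\psi(b)$. If $f(z)=\sum f_jz^j$ is meromorphic at $0$, Hadamard's finite part is
\begin{equation}\label{fp}
\fp\int_0^\infty f(t)\,dt:=\int_r^\infty f(t)\,dt+f_{-1}\log r+\sum_{j\ne-1}\frac{f_jr^{j+1}}{j+1},
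\end{equation}
which does not depend on the small number $r>0$.

\begin{theorem}\label{poly}
Let $P\in\C[z]$ have degree $N\geq1$ and a leading coefficient with positive real part. Let $Q$ be a non-zero rational function, with $|Q(z)|\asymp|z|^d$ at infinity. Let $0<a,b\le1$, and suppose that
\[
f(z):=Q(z)\frac{e^{-aP(z)}}{1-e^{-P(z)}}
\]
has no pole in $(0,\infty)$. Then for every integer $J>\max(d,0)$,
\begin{equation}\label{polyeq}
\sum_{n=0}^\infty f(n+b)=\fp\int_0^\infty f(t)\,dt+\sum_{j<J}f_j\,\zeta^*(-j,b)+\sum_{\rho\ne0}\Res_{z=\rho}f(z)\Omega_J(z).
\end{equation}
The last series runs over the non-zero poles of $f$ and converges absolutely. All but finitely many of its terms are $\ee(-ak)Q(\rho)\Omega_J(\rho)/P'(\rho)$, where $P(\rho)=2\pi ik$ and $k\in\Z$.
\end{theorem}

To state its monomial case, define for $\Re u>0$
\[
H_J(u):=\log u-\frac{\psi(iu)+\psi(-iu)}2-\sum_{1\le l\le J/2}\frac{(-1)^lB_{2l}}{2l\,u^{2l}}.
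\]

\begin{corollary}\label{mono}
Let $N\in\mathbb N$ and $w\in\Z$. Let $J>\max(w,0)$ be an integer and $M=\lceil(J-w)/N\rceil$. Then
\begin{equation}\label{monoeq}
L(x)=Z_M(x)+\sum_{\kappa\in\Z+\lambda,\ \kappa\neq0}\frac{\ee(-a\kappa)}{2\pi iN\kappa}\sum_{x\rho^N=2\pi i\kappa}\rho^{w+1}\Omega_J(\rho).
\end{equation}
In particular, let $N$ be odd, let $h<N/2$ be any integer, and let $x>0$. With $s=(N-2h+1)/N$ and $u_{n,j}=(2\pi n/x)^{1/N}e^{i\pi j/N}$,
\begin{align}\label{hneg}
&\sum_{n=1}^{\infty}n^{N-2h}\frac{e^{-an^Nx}}{1-e^{-n^Nx}}=\frac{\Gamma(s)\zeta(s,a)}{Nx^s}+\frac{\zeta(2h)}x+\Big(\frac12-a\Big)\zeta(2h-N)\\
&\quad+\frac{2\pi(-1)^{h+1}}{Nx}\sum_{n=1}^\infty\sum_{|j|\le\frac{N-1}2}u_{n,j}^{1-2h}\Big\{\frac{\cos(2\pi na)}{e^{2\pi u_{n,j}}-1}+\frac{(-1)^{j+\frac{N+1}2}}{\pi}\sin(2\pi na)H_{N-2h+1}(u_{n,j})\Big\}.\notag
\end{align}
\end{corollary}

Theorem 1.1 of \cite{dgkm} is the case $J=1$, $b=1$, $\lambda=0$, $w=N-2h\le0$ of \eqref{monoeq}. Formula \eqref{hneg} answers the first question above. With $h=\frac{N+1}2+Nm$, it extends to negative $m$ the two-parameter generalization of \eqref{ram} in \cite[Theorem 1.4]{dgkm}. The terms subtracted in $H_J$ already occur in \cite[Section 7]{dgkm} for $0\le h<N/2$, where they are summed separately. For $h<0$ we keep them inside the series, as is done for $a=1$ in \cite{bdg,dkk}.

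The formulas of Ramanujan and Wigert contain no digamma terms, and it is natural to ask when this happens. Let $\mathcal C$ be the space of functions of small $x>0$ of the form $A(x^{1/N})+B(x)\log x$, with $A$ and $B$ meromorphic at $0$. Each of those formulas writes a series as an element of $\mathcal C$ plus Lambert series in $x^{-1/N}$, and the latter vanish to infinite order as $x\to0^+$. The following criterion is necessary and sufficient.

\begin{theorem}\label{crit}
Let $P$ be a monic real polynomial of degree $N\ge1$ which is positive on $(0,\infty)$. Let $Q\neq0$ be a rational function without poles there, and let $0<a\le1$. Put
\[
\mathcal L(x):=\sum_{n=1}^\infty Q(n)\frac{e^{-axP(n)}}{1-e^{-xP(n)}},\qquad
E(x):=\frac{\pi i}{x}\sum_{k\ne0}\ee(-ak)\sum_{xP(\rho)=2\pi ik}\frac{\epsilon_\rho\,Q(\rho)}{P'(\rho)\,(\ee(-\epsilon_\rho\rho)-1)}.
\]
The following are equivalent.
\begin{enumerate}
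\item[(i)] $\mathcal L-E\in\mathcal C$.
\item[(ii)] For some $G\in\mathcal C$, we have $\mathcal L(x)-G(x)=O(x^n)$ as $x\to0^+$ for every $n$.
\item[(iii)] There are an integer $c$ and a sign $\tau$ such that $P(c-z)=\tau P(z)$ and $Q(c-z)=\tau Q(z)$, and either $\tau=1$ or $a\in\{\frac12,1\}$.
\end{enumerate}
\end{theorem}

Thus the digamma series in \cite{dgkm} cannot be traded for Lambert series when $N$ is odd and $a\ne\frac12,1$. For $Q=1$, there is a formula of Wigert's kind for $P(z)=z(z+1)$, and there is none for $P(z)=z(z+\frac13)$.

The obstruction disappears when two series are combined, and this answers the second question. For even denominators, \cite{ktyacta,dgkm} already express $\zeta(s,a)$ by Lambert series without digamma terms. We do the same for odd denominators and numerators of either parity.

\begin{theorem}\label{hur}
Let $N\geq3$ be odd, let $p$ be an integer not divisible by $N$, and put $s=p/N$. Let $0<a<1$ and $x>0$. For $m\in\Z$ and real $\kappa\ne0$ define
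\[
W_m(\kappa):=\frac1{N\kappa}\sum_{x\rho^N=2\pi i\kappa}\frac{\epsilon_\rho\,\rho^m}{\ee(-\epsilon_\rho\rho)-1},
\]
and let
\begin{align*}
X&:=\sum_{n\ne0}\frac{n^{p-1}e^{-axn^N}}{1-e^{-xn^N}}-\sum_{k\ne0}\ee(-ak)W_p(k)+\Res_{z=0}\frac{\pi z^{p-1}\cot(\pi z)\,e^{-axz^N}}{1-e^{-xz^N}},\\
Y&:=\sum_{n=1}^\infty n^{N-p-1}\Big(\frac1{\ee(-a)e^{xn^N}-1}-\frac{(-1)^p}{\ee(a)e^{xn^N}-1}\Big)-\sum_{k\in\Z}W_{N-p}(k+a)\\
&\qquad+\Res_{z=0}\frac{\pi z^{N-p-1}\cot(\pi z)}{\ee(-a)e^{xz^N}-1}-(-1)^p\zeta(p+1-N).
\end{align*}
Then
\[
\zeta(s,a)=\frac N2\Big\{\frac{x^s}{\Gamma(s)}\,X-i\big(e^{\pi is/2}+(-1)^pe^{-\pi is/2}\big)\Big(\frac x{2\pi}\Big)^{1-s}Y\Big\}.
\]
\end{theorem}

The two residues are elementary, and $W_m(\kappa)$ decays like $\exp(-\gamma|\kappa|^{1/N})$. The constant $\zeta(p+1-N)$ is elementary unless $p$ is odd and $p>N$. In that case it can be eliminated by using two values of $x$, since $x^{1-s}Y$ does not depend on $x$.

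In place of the Mellin transforms of \cite{dgkm}, our proofs use two classical devices: the Abel--Plana formula \cite{lind}, and the digamma function as a residue kernel \cite{fs}. Section \ref{pre} collects the tools. Theorems \ref{main}--\ref{strip} are proved in Section \ref{s3}, and Theorem \ref{poly} and Corollary \ref{mono} in Section \ref{s4}. Sections \ref{s5} and \ref{s6} contain the proofs of Theorems \ref{crit} and \ref{hur}. Section \ref{s7} records what is left open.

\section{Preliminaries}\label{pre}

The letters $C$ and $\gamma$ denote positive constants which may change from line to line. Let $F(s,b)$ be the continuation of $\sum_{m\ge1}\ee(mb)m^{-s}$. Hurwitz's formula states that, for $0<b\le1$,
\begin{equation}\label{hurwitz}
\zeta(1-s,b)=\frac{\Gamma(s)}{(2\pi)^s}\big\{e^{-\pi is/2}F(s,b)+e^{\pi is/2}F(s,-b)\big\}.
\end{equation}
Stirling's series \cite[\S5.11]{nist} gives, for each $\delta>0$,
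\begin{equation}\label{stirling}
\Omega_J(z)=O(|z|^{-J-1})\qquad(z\to\infty,\ |\arg(-z)|\le\pi-\delta).
\end{equation}
We also need its standard remainder bound \cite[\S5.11(ii)]{nist}. Put $\omega_+(z)=\log z-\psi(z)$ and $\omega_-(z)=\log(-z)-\psi(1-z)$. For $|z|\ge1$, $|\arg(\pm z)|\le\pi-\delta$ and all $n\geq1$,
\begin{equation}\label{stirling2}
\Big|\omega_\pm(z)-\sum_{j=1}^{n-1}\frac{B_j(1)}{jz^j}\Big|\le C^nn!\,|z|^{-n}.
\end{equation}

The recurrence and reflection formulas for $\psi$ give
\[
\psi(1-z)+\frac1{2z}=\frac{\psi(z)+\psi(-z)}2+\frac\pi2\cot\pi z.
\]
Hence, when $b=1$, for $\Re u>0$ and for non-real $\rho$,
\begin{equation}\label{refl}
\Omega_J(\pm iu)=H_J(u)\pm\frac{\pi i}{e^{2\pi u}-1},\qquad
\Omega_J(\rho)-\Omega_J(-\rho)=\frac{2\pi i\,\epsilon_\rho}{\ee(-\epsilon_\rho\rho)-1}.
\end{equation}

We use two results from function theory, both found in \cite[\S\S4.11, 8.10, 8.11]{hardy}.

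\emph{Watson's uniqueness theorem.} A function which is holomorphic and $O(e^{-\gamma|v|})$ for large $|v|$ in a sector of opening greater than $\pi$ vanishes identically.

\emph{Lindel\"of's theorem.} Suppose that $g(u)=\sum_{k\geq0}c_ku^k$ near $0$, and that $g$ is holomorphic in a domain which is star-shaped about $0$. Then $\sum c_kk^{-\eta k}u^k\to g(u)$ in that domain as $\eta\to0^+$.

\begin{lemma}\label{pf}
For $M\ge1$,
\[
\phi_M(t):=\phi(t)-\sum_{j=-1}^{M-1}\beta_jt^j=\sum_{\kappa\in\Z+\lambda,\ \kappa\ne0}\frac{\ee(-a\kappa)\,t^M}{(2\pi i\kappa)^M(t-2\pi i\kappa)}.
\]
If $t$ has angular distance at least $\eta>0$ from the imaginary axis, then $|t-2\pi i\kappa|\ge2\pi|\kappa|\sin\eta$ and $|\phi_M(t)|\le C^M|t|^M$, with $C$ independent of $M$ and $t$.
\end{lemma}

\begin{proof}
The poles of $\phi$ are the points $2\pi i\kappa$, with residues $\ee(-a\kappa)$. Since $0<a\le1$, the function $\phi$ is bounded outside discs of any fixed radius about them. Integrate $\phi(u)/(u^M(u-t))$ over circles which avoid these discs and whose radii tend to infinity. The integrals tend to $0$, and the residue theorem gives the expansion. The first inequality is geometric, and the second follows from it.
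\end{proof}

Put $K_\pm(z)=1/(\ee(\pm(b-z))-1)$. In closed subsectors of $\pm\Im z>0$ we have $K_\pm(z)=O((1+|z|^{-1})e^{-\gamma|z|})$. For $0<\theta<\pi$ define
\[
\Lambda_\theta(g):=\sum_\pm\int_0^{e^{\pm i\theta}\infty}g(z)K_\pm(z)\,dz .
\]

\begin{lemma}\label{ap}
\textup{(i)} Let $0<\delta<\pi/2$. Let $g$ be holomorphic for $z\neq0$, $|\arg z|\le\delta$, with $g(z)=O(|z|^\gamma)$ at $0$ and $g(z)=O(\exp(-|z|^\gamma))$ at infinity. Then
\[
\sum_{n\ge0}g(n+b)=\int_0^\infty g(t)\,dt+\Lambda_\delta(g).
\]
\textup{(ii)} If $\Re\sigma>0$, then $\Lambda_\theta(z^\sigma)=\zeta(-\sigma,b)$.
\end{lemma}

\begin{proof}
For (i), integrate $g(z)\cot(\pi(z-b))/(2i)$ round the sector, closing it by the arcs $|z|=n+b+\frac12$. On the lower ray write $\cot(\pi(z-b))/(2i)$ as $\frac12+K_-(z)$, and on the upper ray as $-\frac12-K_+(z)$. The integral of $g$ along either ray equals $\int_0^\infty g$.

For (ii), rotate to $\theta=\pi/2$ and integrate $K_\pm(z)=\sum_{m\ge1}\ee(\pm m(z-b))$ termwise. The result is the right side of \eqref{hurwitz} with $s=1+\sigma$.
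\end{proof}

\section{Proof of the transformation for arbitrary powers and weights}\label{s3}

\begin{proof}[Proof of Theorem \ref{main}]
For each $\kappa$, the points $\rho$ in $D_\kappa$ have modulus $|2\pi\kappa/x|^{1/N}$. Their arguments lie in a fixed finite subset of $(-\theta,\theta)$, which does not contain $0$ because $\Re x>0$. This gives the bound for $D_\kappa$. On the rays $\arg z=\pm\theta$, the point $xz^N$ keeps a fixed angular distance from the imaginary axis, so Lemma \ref{pf} gives the bound for $\Ra_\kappa$. Both bounds are locally uniform in $\Re w>-NM$.

Suppose first that $\Re w>N$, and let $f(z)=z^w\phi(xz^N)$. Choose $\delta<\min(\theta,\pi/2)$ with $|\arg x|+N\delta<\pi/2$. Termwise integration of $\phi(t)=\sum_{m\geq0}\ee(m\lambda)e^{-(m+a)t}$ shows that
\begin{equation}\label{mellin}
\int_0^\infty f(t)\,dt=\frac{\Gamma(s)\Phi(s)}{Nx^s}.
\end{equation}
By Lemma \ref{ap}(i), $L(x)$ is the sum of \eqref{mellin} and $\Lambda_\delta(f)$.

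Now turn the rays from $\pm\delta$ to $\pm\theta$. Use the arcs on which $xz^N$ lies on the circles from the proof of Lemma \ref{pf}. On these, $f$ grows at most polynomially and $K_\pm$ decays exponentially, so their contribution tends to $0$. The poles crossed are the points $\rho$ in the sums $D_\kappa$, and
\[
\Res_{z=\rho}f(z)=\frac{\ee(-a\kappa)\rho^w}{Nx\rho^{N-1}}=\frac{\ee(-a\kappa)\rho^{w+1}}{2\pi iN\kappa}.
\]
Each pole contributes $2\pi i\epsilon_\rho K_{\epsilon_\rho}(\rho)$ times this residue. Therefore
\[
\Lambda_\delta(f)=\sum_{\kappa\neq0}\ee(-a\kappa)D_\kappa+\Lambda_\theta(f).
\]
By Lemma \ref{ap}(ii),
\[
\Lambda_\theta(f)=\sum_{j=-1}^{M-1}\beta_j\zeta(-w-Nj,b)x^j+\Lambda_\theta\big(z^w\phi_M(xz^N)\big).
\]
The bounds in Lemma \ref{pf} allow termwise integration in the last term, and give
\begin{equation}\label{raabe}
\Lambda_\theta\big(z^w\phi_M(xz^N)\big)=\Ra^{(M)}(x)\qquad(\Re w>-NM).
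\end{equation}
This proves \eqref{maineq} for $\Re w>N$.

The function $L$ is entire in $w$, and the series over $\kappa$ is holomorphic for $\Re w>-NM$. Hence the singularities of $Z_M$ in this half-plane are removable, and \eqref{maineq} holds throughout it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{borel}]
Choose $0<\eta<N\pi/2$ so that both directions $\arg x_0\pm N\pi/2$ are at distance at least $3\eta$ from $\frac\pi2+\pi\Z$. For $|\alpha|\le\pi/2-\eta/N$, take the two integrals in \eqref{raabe} along $\arg z=\pm\pi/2+\alpha$. If
\[
|\arg(x/x_0)+N\alpha|<2\eta,
\]
then $xz^N$ has angular distance at least $\eta$ from the imaginary axis on both rays. So the integrals are holomorphic in this sector of $x$. By Cauchy's theorem, the functions obtained for different $\alpha$ agree on overlaps. The sectors cover $|\arg(x/x_0)|<N\pi/2+\eta$, which gives the continuation.

By Lemma \ref{ap}(ii), the left side of \eqref{gevrey} is $|\Ra^{(n)}(x)|$. By Lemma \ref{pf}, it is at most
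\[
C^n|x|^n\int_0^\infty r^{\Re w+Nn}(1+r^{-1})e^{-\gamma r}\,dr,
\]
and \eqref{gevrey} follows from Stirling's formula.

Suppose that two functions satisfy \eqref{gevrey}. Put $v=x^{-1/N}$, and take for $n$ the integer part of a small multiple of $|v|$. The difference of the two functions is then $O(e^{-\gamma|v|})$ in a sector of opening $\pi+2\eta/N$. It vanishes by Watson's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strip}]
Let $c_k=D_{k+\lambda}+\Ra_{k+\lambda}$, with $c_k=0$ if $k+\lambda=0$. These numbers do not depend on $a$, and $\sum|c_k|<\infty$. The series
\[
S_+(a)=\sum_{k\ge0}c_k\ee(-ak),\qquad S_-(a)=\sum_{k<0}c_k\ee(-ak)
\]
are continuous for $\Im a\le0$ and $\Im a\ge0$ respectively, and holomorphic in the open half-planes.

The set $U=\{a:0<\Re a<1,\ \Re(ax)>0\}$ is convex and contains $(0,1)$. The function $G(a)=\ee(a\lambda)(L-Z_M)$ is holomorphic in $U$; in the limiting cases of \eqref{ZM} this follows from Cauchy's formula in $w$. By Theorem \ref{main}, $S_+=G-S_-$ on $(0,1)$. By Morera's theorem, $G-S_-$ continues $S_+$ holomorphically to the upper part of $U$. In the same way $S_-$ continues to the lower part, and $S_++S_-=G$ in $U$.

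For $a\in U$, the vertical segment from $a$ to $\Re a$ lies in $U$. Hence the union of the open unit disc and $\{\ee(\mp a):a\in U\}$ is star-shaped about $0$. Lindel\"of's theorem, applied to $S_\pm$ in the variable $\ee(\mp a)$, proves the first assertion.

Suppose that the identity also holds at $a+m$ for all $x>0$. Multiply it by $\ee(m\lambda)$ and subtract it from the identity at $a$. The series over $\kappa$ cancel, so
\[
\sum_{l=0}^{m-1}\ee(l\lambda)\sum_{n\ge0}(n+b)^we^{-(a+l)(n+b)^Nx}
\]
is a finite linear combination of functions $x^\sigma$ and $x^\sigma\log x$. But it is asymptotic to $b^we^{-ab^Nx}$ as $x\to\infty$, which is impossible for such a combination.
\end{proof}

\section{Polynomial exponents and the case $N$ odd, $h<0$}\label{s4}

\begin{proof}[Proof of Theorem \ref{poly}]
Choose $0<r<b$ and $\delta>0$ so small that $f$ has no non-zero pole with $|z|\le r$ or $|\arg z|\le\delta$, and decays exponentially in the latter sector. Let $\mathcal H$ be the positively oriented boundary of the region $|z|>r$, $\delta<\arg z<2\pi-\delta$. We evaluate
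\[
I=\frac1{2\pi i}\int_{\mathcal H}f(z)\Omega_J(z)\,dz
\]
in two ways.

First close the contour by an arc of the curve $|P(z)|=(2k+1)\pi$. For large $k$, this arc has length $O(k^{1/N})$, and $|z|\asymp k^{1/N}$ on it. The function $e^{-aP}/(1-e^{-P})$ is bounded there, uniformly in $k$. By \eqref{stirling}, the arc contributes $O(k^{(d-J)/N})$, which tends to $0$. For large $|k|$, the $N$ roots of $P(\rho)=2\pi ik$ are simple, and the residue at each is
\[
\ee(-ak)\frac{Q(\rho)}{P'(\rho)}\Omega_J(\rho)=O\big(|k|^{(d-J)/N-1}\big).
\]
So the series of residues converges absolutely, and its sum is $I$.

Next collapse the two rays onto $[r,\infty)$, using the arcs $|z|=n+b+\frac12$, on which $\psi(b-z)=O(\log|z|)$. The function $\Omega_J$ has residue $-1$ at each point $n+b$, and the rays go round these points clockwise. Also, $\log(-z)$ equals $\log|z|-\pi i$ on the upper side of the cut and $\log|z|+\pi i$ on the lower side. Hence
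\begin{equation}\label{I2}
I=\sum_{n\ge0}f(n+b)-\int_r^\infty f(t)\,dt-\frac1{2\pi i}\oint_{|z|=r}f(z)\Omega_J(z)\,dz,
\end{equation}
where the circle runs from $\arg z=0$ to $\arg z=2\pi$.

The Taylor series of $\psi$ and the relation $\zeta(1-j,b)=-B_j(b)/j$ give
\[
\Omega_J(z)=\log(-z)+\sum_{l\ge-J}\zeta^*(l+1,b)z^l\qquad(|z|<b).
\]
Moreover, $\frac1{2\pi i}\oint z^j\log(-z)\,dz$ equals $r^{j+1}/(j+1)$ for $j\ne-1$, and $\log r$ for $j=-1$. Thus, by \eqref{fp},
\[
\int_r^\infty f(t)\,dt+\frac1{2\pi i}\oint_{|z|=r}f(z)\Omega_J(z)\,dz=\fp\int_0^\infty f(t)\,dt+\sum_{j<J}f_j\zeta^*(-j,b).
\]
Together with \eqref{I2}, this proves \eqref{polyeq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mono}]
Take $P(z)=xz^N-2\pi i\lambda$ and $Q(z)=\ee(-a\lambda)z^w$, so that $f(z)=z^w\phi(xz^N)$. The residues in \eqref{polyeq} form the series in \eqref{monoeq}.

By \eqref{fp}, the finite part is the constant term at $\eta=0$ of the continuation of $\int_0^\infty t^\eta f(t)\,dt$. This integral is given by \eqref{mellin} with $w+\eta$ in place of $w$. Likewise $\zeta^*(-j,b)$ is the constant term of $\zeta(-j-\eta,b)$. Finally, $w+Nj<J$ exactly when $j\le M-1$. So the first two terms on the right of \eqref{polyeq} add up to $Z_M(x)$, and \eqref{monoeq} follows.

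Now let $b=1$, $\lambda=0$, $x>0$ and $w=N-2h$, with $N$ odd. Put $u=u_{n,j}$ and $\sigma=(-1)^{j+(N-1)/2}$. Then $x(\pm iu)^N=\pm2\pi i\sigma n$, and as $j$ varies these are all the roots belonging to $\kappa=\pm n$. Also
\[
(\pm iu)^{w+1}=(-1)^{h+1}\sigma\,\frac{2\pi n}x\,u^{1-2h}.
\]
By \eqref{refl}, the pair $\pm iu$ contributes
\begin{align*}
&\frac{(-1)^{h+1}u^{1-2h}}{iNx}\big\{\ee(-\sigma an)\Omega_J(iu)-\ee(\sigma an)\Omega_J(-iu)\big\}\\
&\qquad=\frac{2\pi(-1)^{h+1}u^{1-2h}}{Nx}\Big\{\frac{\cos(2\pi na)}{e^{2\pi u}-1}-\frac\sigma\pi\sin(2\pi na)H_J(u)\Big\}.
\end{align*}
For $h<N/2$ take $J=w+1$. Then $M=1$, and we obtain \eqref{hneg}.
\end{proof}

\section{When can the digamma terms be removed?}\label{s5}

In this section $b=1$, $\lambda=0$, and $P$ is monic of degree $N$. For large $|v|$, the equation $P(\rho)=v^N$ has a holomorphic solution
\begin{equation}\label{branch}
\rho(v)=v+\frac c2+O(1/v),
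\end{equation}
where $c$ is a constant. Its other solutions are $\rho(\ee(l/N)v)$, $0<l<N$. We first deal with the integral in \eqref{polyeq}.

\begin{lemma}\label{integral}
Under the hypotheses of Theorem \ref{crit}, $\fp\int_0^\infty Q(t)\phi(xP(t))\,dt$ belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
Take $v_0$ so large that $\rho$ is positive and increasing on $[v_0,\infty)$, and that $Q(\rho(v))\rho'(v)=\sum_{j\le d}c_jv^j$ with $\sum|c_j|v_0^j<\infty$. The finite part over $(0,\rho(v_0))$ is meromorphic at $x=0$, since $t\phi(t)$ is holomorphic at $0$.

In the remaining integral put $t=\rho(v)$, and split at $v=x^{-1/N}$. For $x<v_0^{-N}$ we get
\[
\sum_jc_jx^{-(j+1)/N}\int_1^\infty u^j\phi(u^N)\,du+\sum_{j,l}c_j\beta_lx^l\int_{v_0}^{x^{-1/N}}v^{j+Nl}\,dv.
\]
The integrals over $u$ are bounded for $j\le d$, so the first sum is in $\mathcal C$. The general term of the second sum is
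\[
c_j\beta_l\,\frac{x^{-(j+1)/N}-x^lv_0^{j+Nl+1}}{j+Nl+1},
\]
or $-c_j\beta_lx^l\log(v_0x^{1/N})$ when the denominator vanishes. Since $\sum|\beta_l|<\infty$, the second sum is also in $\mathcal C$.
\end{proof}

The functions
\[
S_j(y):=\sum_{P(\rho)=y}\frac{Q(\rho)}{P'(\rho)\rho^j}
\]
are holomorphic for large $|y|$, and $S_j(y)=O(|y|^{(d+1-j)/N-1})$. Hence
\[
\widehat T_{P,Q}(y):=\sum_{j\ge1}\frac{B_j(1)}jS_j(y)
\]
is a well-defined formal Laurent series in $1/y$. The next lemma is the heart of the criterion.

\begin{lemma}\label{rigid}
Let $P$ be monic and non-constant, and let $Q\ne0$ be rational. If $\widehat T_{P,Q}$ converges for large $|y|$, then $P(c-z)=P(z)$ and $Q(c-z)=Q(z)$ for some integer $c$.
\end{lemma}

\begin{proof}
Put $G(v)=\widehat T_{P,Q}(v^N)$. For $0\le l<N$ put $\rho_l=\rho(\ee(l/N)v)$ and $r_l=Q(\rho_l)/P'(\rho_l)$. For $|v|\ge v_0$, with $v_0$ large, these functions are holomorphic and $|\rho_l|\ge|v|/2\geq1$. Also $0<|r_l|\le C|v|^m$ there, for some integer $m\geq0$.

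Let $\eta=\pi/(3N)$, and let $\Sigma$ be the sector $\eta\le\arg v\le\pi+2\eta$. Each sector $\ee(l/N)\Sigma$ misses exactly one of the two real half-axes. Let $\omega_l=\omega_-$ if it misses the positive one, and $\omega_l=\omega_+$ otherwise. In particular $\omega_0=\omega_-$, and $\omega_{N/2}=\omega_+$ if $N$ is even. Define
\[
V(v):=\sum_{l=0}^{N-1}r_l\,\omega_l(\rho_l)\qquad(v\in\Sigma,\ |v|\ge v_0).
\]

We claim that $V=G$. Let $V_n$ be the same sum with each $\omega_l(z)$ replaced by $\sum_{1\le j<n}B_j(1)/(jz^j)$. By \eqref{stirling2},
\[
|V-V_n|\le C^nn!\,|v|^{m-n}\quad\text{in }\Sigma.
\]
The function $V_n-G$ is holomorphic for $|v|\ge v_0$, and is $O(|v|^{m-n})$ at infinity by the definition of $G$. It is at most $C^nn!$ on $|v|=v_0$, since $|B_j(1)|\le j!$. The maximum principle therefore gives $|V_n-G|\le C^nn!\,|v|^{m-n}$, with a larger $C$. Taking for $n$ the integer part of a small multiple of $|v|$, we find $V-G=O(e^{-\gamma|v|})$ in $\Sigma$. The claim follows from Watson's theorem.

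Now continue the identity $V=G$ into $|\arg v|\le\eta$. The logarithms continue holomorphically and $G$ has no poles, so the poles of the digamma functions must cancel. For a large integer $n$, define $v_n$ by $\rho_0(v_n)=n$; then $v_n\sim n$. The term $l=0$ has a pole at $v_n$, so $\rho_l(v_n)$ must be an integer for some $l\ne0$. As $\rho_l(v_n)\sim\ee(l/N)n$, it follows that $N$ is even and $l=N/2$.

By \eqref{branch}, the integers $n+\rho_{N/2}(v_n)$ tend to $c$. So $c\in\Z$, and $\rho_{N/2}(v_n)=c-n$ for large $n$. Thus $P(c-n)=P(n)$ for large $n$. Consequently $P(c-z)=P(z)$ and $\rho_{N/2}=c-\rho_0$.

The two singular terms of $V$ at $v_n$ now add up to
\[
\frac{Q(c-\rho_0)\psi(c-\rho_0)-Q(\rho_0)\psi(1-\rho_0)}{P'(\rho_0)}.
\]
Both digamma functions have the same residue at $\rho_0=n$. Hence $Q(c-n)=Q(n)$ for all large $n$, and $Q(c-z)=Q(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
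Apply Theorem \ref{poly} to $xP$, with a fixed $J$ and small $x>0$. The finite sum in \eqref{polyeq} is meromorphic at $x=0$. So are the residues at the zeros of $P$ and at the poles of $Q$. The other poles are large and simple. By Lemma \ref{integral},
\begin{equation}\label{modC}
\mathcal L(x)-\frac1x\sum_{k\ne0}\ee(-ak)\,T\Big(\frac{2\pi ik}x\Big)\in\mathcal C,\qquad T(y):=\sum_{P(\rho)=y}\frac{Q(\rho)}{P'(\rho)}\Omega_J(\rho).
\end{equation}
For large imaginary $y$, the roots of $P(\rho)=y$ have arguments close to odd multiples of $\pi/(2N)$. In particular $|\Im\rho|\asymp|y|^{1/N}$. Hence $E(x)=O(\exp(-\gamma x^{-1/N}))$, and (i) implies (ii).

\emph{Proof that \textup{(ii)} implies \textup{(iii)}.} By \eqref{stirling}, as $y\to\pm i\infty$ we have the asymptotic expansion
\[
T(y)\sim\widehat T_{P,Q}(y)-\sum_{j=1}^J\frac{B_j(1)}jS_j(y)=:\sum_{m\ge2}t_my^{-m}.
\]
It begins at $m=2$ because $J>d$. The expression subtracted from $\mathcal L$ in \eqref{modC} therefore has the asymptotic expansion
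\[
\sum_{m\ge2}\frac{t_m\sigma_m}{(2\pi i)^m}x^{m-1},\qquad\sigma_m:=\sum_{k\ne0}\frac{\ee(-ak)}{k^m}.
\]
By (ii), this is the expansion of an element of $\mathcal C$. Hence $|t_m\sigma_m|\le C^m$.

Suppose that $a\ne\frac12,1$. Then $|\sigma_m|\ge2^{-m}$ for large $m$. For odd $m$ this holds because $\sin2\pi a\ne0$. For even $m$ it holds because either $\cos2\pi a\ne0$, or $\cos2\pi a=0$ and $\cos4\pi a=-1$. So $\widehat T_{P,Q}$ converges, and Lemma \ref{rigid} gives (iii) with $\tau=1$.

If $a\in\{\frac12,1\}$, then $|\sigma_m|\ge1$ for even $m$. So the series
\[
\widehat T_{P,Q}(y)+\widehat T_{P,Q}(-y)=\widehat T_{P^2,\,2PQ}(y^2)
\]
converges. By Lemma \ref{rigid}, both $P^2$ and $PQ$ are invariant under $z\mapsto c-z$ for some integer $c$. This is (iii).

\emph{Proof that \textup{(iii)} implies \textup{(i)}.} The map $(k,\rho)\mapsto(\tau k,c-\rho)$ permutes the terms of the absolutely convergent series in \eqref{modC}. It preserves $\ee(-ak)$ and changes the sign of $Q(\rho)/P'(\rho)$. So $\Omega_J(\rho)$ may be replaced in that series by $\frac12(\Omega_J(\rho)-\Omega_J(c-\rho))$. By \eqref{refl}, this equals
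\[
\frac{\pi i\,\epsilon_\rho}{\ee(-\epsilon_\rho\rho)-1}+q(\rho),\qquad q(\rho):=\frac{\Omega_J(-\rho)-\Omega_J(c-\rho)}2 .
\]
The first summand produces $E(x)$.

Since $c$ is an integer, $q(\rho)$ is $-\frac12\log(1-c/\rho)$ plus a rational function. It is thus holomorphic at infinity, and $O(\rho^{-J-1})$ there by \eqref{stirling}. Consequently
\[
T_1(y):=\sum_{P(\rho)=y}\frac{Q(\rho)q(\rho)}{P'(\rho)}
\]
is holomorphic at infinity and $o(1/y)$, hence $O(y^{-2})$. It follows that $\sum_{k\ne0}\ee(-ak)T_1(2\pi ik/x)$ is holomorphic at $x=0$. This proves (i).
\end{proof}

\section{The Hurwitz zeta function at rational arguments with odd denominator}\label{s6}

\begin{proof}[Proof of Theorem \ref{hur}]
We use \eqref{monoeq}, with $b=1$, for two pairs of kernels:
\begin{align*}
&\text{(A)}\quad g(t)=\frac{e^{-at}}{1-e^{-t}},&&g^*(t)=\frac{e^{-(1-a)t}}{1-e^{-t}},&&w=p-1,&&\nu=0;\\
&\text{(B)}\quad g(t)=\frac1{\ee(-a)e^t-1},&&g^*(t)=\frac1{\ee(a)e^t-1},&&w=N-p-1,&&\nu=1.
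\end{align*}
The kernels in (B) are $\ee(\lambda)\phi(t)$, with Hurwitz parameter $1$ and $\lambda=\pm a$. Write the Mellin transforms of $g$ and $g^*$ as $\Gamma(\sigma)Z(\sigma)$ and $\Gamma(\sigma)Z^*(\sigma)$. Then $(Z,Z^*)$ is $(\zeta(\sigma,a),\zeta(\sigma,1-a))$ in case (A), and $(F(\sigma,a),F(\sigma,-a))$ in case (B). From now on $\sigma=(w+1)/N$. This is $s$ in case (A) and $1-s$ in case (B), so it is not an integer.

In both cases $g^*(t)=-g(-t)-\nu$. So if $g$ has residue $r_\kappa$ at $2\pi i\kappa$, then $g^*$ has the same residue at $-2\pi i\kappa$. In case (A), $\kappa\in\Z$ and $r_\kappa=\ee(-a\kappa)$. In case (B), $\kappa\in\Z+a$ and $r_\kappa=1$.

Let $f(z)=z^wg(xz^N)$ and $f^*(z)=z^wg^*(xz^N)$. Subtract $(-1)^w$ times the identity \eqref{monoeq} for $f^*$ from the identity for $f$. In the series belonging to $f^*$, replace $(\kappa,\rho)$ by $(-\kappa,-\rho)$, which is possible as $N$ is odd. By \eqref{refl}, the two series combine to
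\[
\sum_{\kappa\ne0}\frac{r_\kappa}{2\pi iN\kappa}\sum_{x\rho^N=2\pi i\kappa}\rho^{w+1}\big(\Omega_J(\rho)-\Omega_J(-\rho)\big)=\sum_{\kappa\neq0}r_\kappa W_{w+1}(\kappa).
\]
Next,
\[
f(z)-(-1)^wf^*(z)=f(z)+f(-z)+(-1)^w\nu z^w.
\]
We have $\zeta(-2l)=0$ for $l\geq1$, and $\pi\cot\pi z=-2\sum_{l\ge0}\zeta(2l)z^{2l-1}$. So the finite sums combine to
\[
2\sum_{l\ge0}f_{-2l}\,\zeta(2l)+(-1)^w\nu\zeta(-w)=-\Res_{z=0}\pi\cot(\pi z)f(z)+(-1)^w\nu\zeta(-w).
\]
We conclude that
\begin{align*}
\frac{\Gamma(\sigma)}{Nx^\sigma}\big\{Z(\sigma)-(-1)^wZ^*(\sigma)\big\}&=\sum_{n\ge1}\big\{f(n)-(-1)^wf^*(n)\big\}-\sum_{\kappa\ne0}r_\kappa W_{w+1}(\kappa)\\
&\qquad+\Res_{z=0}\pi\cot(\pi z)f(z)-(-1)^w\nu\zeta(-w).
\end{align*}

The right side is $X$ in case (A) and $Y$ in case (B). Case (A) thus reads
\begin{equation}\label{A}
\zeta(s,a)+(-1)^p\zeta(s,1-a)=\frac{Nx^s}{\Gamma(s)}X,
\end{equation}
and case (B) reads
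\[
\Gamma(1-s)\big\{F(1-s,a)-(-1)^pF(1-s,-a)\big\}=Nx^{1-s}Y.
\]
Apply \eqref{hurwitz} with $1-s$ in place of $s$, once with $b=a$ and once with $b=1-a$. The last equation then gives
\begin{equation}\label{B}
\zeta(s,a)-(-1)^p\zeta(s,1-a)=-iN\big(e^{\pi is/2}+(-1)^pe^{-\pi is/2}\big)\Big(\frac x{2\pi}\Big)^{1-s}Y.
\end{equation}
The theorem is the mean of \eqref{A} and \eqref{B}.
\end{proof}

\section{Concluding remarks}\label{s7}

Parity and integrality are not needed for a transformation of \eqref{gls}. Integrality of $N$ and $w$ allows the Raabe part to be evaluated by the digamma function. Parity, and more generally the reflection symmetry in Theorem \ref{crit}, is exactly what allows the digamma terms to be removed.

When $N$ or $w$ is not an integer, we have left $\Ra_\kappa$ as an integral. For non-real $a$, our identity requires a summation method, and we have not treated non-real points of the lines $\Re a=0$ and $\Re a=1$. The question in \cite[Section 9]{dgkm} on relating $\zeta(4k+3)$ to a value $\zeta(8k'+1)$ is not addressed here.

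\end{document}
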